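\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\DeclareMathOperator{\sk}{sk}
\newcommand{\X}{\mathcal{X}}

\title{A Short Proof of Linear-Time Simple Realizability\\ for Crossing Components of Size at Most Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{abstract topological graph} (\emph{AT-graph}) $A=(G,\X)$ prescribes, for a graph $G=(V,E)$, the set $\X$ of pairs of edges that have to cross. A \emph{simple realization} of $A$ is a drawing of $G$ that has exactly these crossing pairs and in which no two edges share more than one point. Let $\lambda(A)$ be the largest number of vertices in a component of the \emph{crossing graph} $(E,\X)$. Da Lozzo, Didimo, Montecchiani, M\"unch, Patrignani, and Rutter (ISAAC 2024) showed that, if $\lambda(A)\le 3$, linear time suffices to find a simple realization or to report that there is none.

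We give a short proof of this theorem. As in the original proof, each group of crossing edges becomes a vertex of degree at most six with a list of allowed rotations. The original proof then eliminates these constraints by an extensive case analysis. We instead run one dynamic program on the SPQR-tree, and observe that at every node the choices to be made interact only along paths and cycles. The proof needs no classification of constraints, no PQ-trees, and no 2-SAT. It also handles arbitrary reversal-closed lists at vertices of degree at most five.
\end{abstract}

\noindent\textbf{Keywords:} Abstract Topological Graphs, Constrained Planarity, SPQR-Trees

\section{Introduction}\label{se:intro}

In a \emph{drawing} of a graph, vertices are distinct points, and each edge is a simple curve that joins its ends and avoids all other vertices. Two edges may meet only at common ends and at finitely many proper crossings, and no crossing lies on three edges. The drawing is \emph{simple} if any two edges have at most one point in common.

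An \emph{abstract topological graph} (\emph{AT-graph}) $A=(G,\X)$ consists of a simple graph $G=(V,E)$ and a set $\X$ of unordered pairs of its edges. A \emph{simple realization} of $A$ is a simple drawing of $G$ whose set of crossing pairs is $\X$. Deciding whether one exists is the \textsc{Simple AT-graph Realizability} (SATR) problem. The \emph{crossing graph} of $A$ is $\mathcal C(A)=(E,\X)$, and $\lambda(A)$ denotes the largest number of vertices in a connected component of $\mathcal C(A)$.

AT-graphs go back to Kratochv\'il, Lubiw, and Ne\v{s}et\v{r}il~\cite{KLN}. SATR is NP-complete in general~\cite{KM}, while Kyn\v{c}l~\cite{Kyncl11,Kyncl20} solved it in polynomial time for complete graphs. The parameter $\lambda(A)$ was introduced by Da Lozzo, Didimo, Montecchiani, M\"unch, Patrignani, and Rutter~\cite{source}. They gave a linear-time algorithm for $\lambda(A)\le3$, which is our subject here, and separately proved NP-completeness for $\lambda(A)=6$.

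Their algorithm reduces SATR to a planarity problem in which certain edges must alternate around certain vertices. A case analysis of cut vertices leads to biconnected instances with seven types of constraints. In the full version, ten further lemmas remove these constraints or turn them into synchronized PQ-trees, according to how the edges of a vertex are distributed in the SPQR-tree. The remaining instance is solved with wheel gadgets and 2-SAT.

Planarity with restricted rotations has also been studied in its own right. Gutwenger, Klein, and Mutzel~\cite{GKM} gave a linear-time algorithm for one tree-shaped constraint per vertex. Liotta, Rutter, and Tappini~\cite{LRT} allowed a choice among several such constraints. They showed that this is NP-complete, and used SPQR-trees to solve biconnected instances when the treewidth and the number of choices are bounded. Bl\"asius and Rutter~\cite{BR} related restricted rotations to clustered planarity. Their algorithm for clusters with at most five outgoing edges has the same threshold of five that appears below.

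\paragraph{Our contributions.}
We reprove the algorithmic theorem of~\cite{source} in full, without transforming one type of constraint into another.
\begin{itemize}
\item We isolate the one special property of alternation constraints that the algorithm needs: if the six edges at a vertex are grouped into three consecutive pairs, then the cyclic order of the pairs determines the order within each pair (Lemma~\ref{lem:tame}).
\item We solve planarity in linear time for all reversal-closed lists of rotations at vertices of degree at most six, provided that the lists at degree six have this property (Lemmas~\ref{lem:blocks} and~\ref{lem:dp}). The point is that a vertex of a skeleton then couples at most two skeleton edges. As an edge has only two ends, the couplings form paths and cycles. The result for $\lambda(A)\le3$ follows (Theorem~\ref{th:main}).
\end{itemize}

From~\cite{source} we take the untangling step, the auxiliary graph, and the plan of passing first to blocks and then to SPQR-trees. Keeping the constraint of a cut vertex in the block that has most of its edges is also done there, case by case. We prove all these steps here. Dynamic programming on SPQR-trees is a standard technique, applied to rotation constraints in~\cite{LRT}. What is new is the path-and-cycle structure, through which Lemma~\ref{lem:dp} replaces the ten lemmas and the 2-SAT step mentioned above. Apart from elementary plane topology, we rely only on the classical facts about planarity testing, blocks, and SPQR-trees stated in Section~\ref{se:basic}.

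\section{Basic Definitions and Tools}\label{se:basic}

We draw on the sphere and assume, as usual, that curves are polygonal. Auxiliary graphs may have parallel edges, but no loops. Isolated vertices play no role and are ignored. A \emph{rotation} of a vertex is a cyclic order of its incident edges. Two disjoint pairs $\{a,b\}$ and $\{c,d\}$ \emph{alternate} in a cyclic order if they occur as $a,c,b,d$ or as $a,d,b,c$. An \emph{embedding} is a choice of a rotation for each vertex that is induced by some crossing-free drawing. Reversing all its rotations \emph{mirrors} it. In linear time one can find an embedding of a graph or determine that there is none~\cite{HT74,MM}. We output a realization as an embedding of its planarization, in which each crossing is a vertex.

Suppose that $\lambda(A)\le 3$ and that three edges cross pairwise in a simple realization of $A$. Each of them is cut by its two crossings into a \emph{middle arc} and two \emph{tails}. The three middle arcs form a simple closed curve that no other edge meets. We call this curve a \emph{triangle}, the three crossings its \emph{corners}, and the two open discs that it bounds its \emph{sides}. A side is \emph{empty} if it contains no point of the drawing. The following is a form of the untangling lemma of~\cite{source}.

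\begin{lemma}\label{lem:untangle}
If an AT-graph $A$ with $\lambda(A)\le3$ has a simple realization, then it has one in which every triangle has an empty side.
\end{lemma}

\begin{proof}
Let $\Delta$ be a triangle without an empty side. At each corner the crossing is proper, so the two tails that start there lie on the same side of $\Delta$. There are three corners, so some side $D$ contains the tails of at most one of them. Let $x$ be that corner, or any corner if $D$ contains no tails. The part of the drawing in $D$ is attached to the rest at most at $x$.

Take a small closed disc $D'$ outside $D$ that has $x$ on its boundary and meets the drawing only in $x$. Leaving $\Delta$ in place, move the contents of $D$ into $D'$ by a homeomorphism $\overline D\to D'$ that fixes $x$. If two tails are moved, then the orientation of the homeomorphism decides their order around $x$, and we choose it so that the two edges still cross properly at $x$.

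The result is a simple realization of $A$ in which $D$ is empty. An empty side of another triangle is disjoint from $\Delta$, so it is either moved as a whole or not touched, and it stays empty. Repeating the step proves the lemma.
\end{proof}

\subsection{Connectivity}

A \emph{block} is a maximal connected subgraph with no cut vertex of its own; it is a single edge or biconnected. The blocks partition the edges and can be found in linear time~\cite{HT73}. Joining every vertex to the blocks that contain it yields the \emph{vertex-block forest}. Two blocks \emph{alternate} in a rotation if two edges of one alternate with two edges of the other. We recall a well-known fact.

\begin{property}\label{pr:blocks}
A choice of a rotation for each vertex is an embedding if and only if it restricts to an embedding of every block and no two blocks alternate at any vertex.
\end{property}

\begin{proof}
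Two alternating blocks would contain two cycles that cross at their only common point, which is impossible. For the converse, we may assume that the graph is connected and has a cut vertex $v$. As no blocks alternate at $v$, the edges of some block are consecutive around $v$. By induction, both the part attached to $v$ through this block and the rest of the graph can be drawn with the given rotations. Draw the former inside the appropriate angle of the latter at $v$.
\end{proof}

\subsection{SPQR-trees}

Let $B$ be a simple biconnected planar graph with at least three vertices, and let $e_0$ be an edge of $B$. We use the SPQR-tree of $B$ rooted at $e_0$, with Q-nodes omitted. The facts in this subsection are standard~\cite{DT,GM}.

Each node $\mu$ has a planar \emph{skeleton} $\sk(\mu)$ on a subset of the vertices of $B$. The skeleton is a cycle (S-node), a set of at least three parallel edges (P-node), or a simple triconnected graph (R-node). A cycle has one embedding, and a triconnected skeleton has two. The tree and its skeletons have linear total size and can be computed in linear time.

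One edge $r_\mu$ of $\sk(\mu)$ is its \emph{reference edge}, and the ends of $r_\mu$ are the \emph{poles} of $\mu$. The reference edge of the root is $e_0$. The other edges of $\sk(\mu)$ are edges of $B$ and, for each child $\nu$ of $\mu$, the edge $r_\nu$. Define $B_\mu$ recursively from $\sk(\mu)$ by replacing each such $r_\nu$ with $B_\nu-r_\nu$. At the root, $B_\mu=B$. In general, $B_\mu-r_\mu$ is a connected subgraph of $B$, and the poles are exactly those of its vertices that are incident to further edges of $B$.

In an embedding of $B_\mu$, the \emph{word} at a pole $v$ is the sequence of edges that follow $r_\mu$ around $v$.

\begin{property}\label{pr:spqr}
The embeddings of $B_\mu$ are exactly those obtained as follows. Choose, independently, an embedding of $\sk(\mu)$ and an embedding of $B_\nu$ for every child $\nu$. Then, for every child $\nu$ and each pole $v$ of $\nu$, replace $r_\nu$ in the rotation of $v$ in $\sk(\mu)$ by the word at $v$ in $B_\nu$.
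\end{property}

\section{A Linear-Time Algorithm for AT-Graphs with \texorpdfstring{$\lambda(A)\le3$}{lambda(A) <= 3}}\label{se:algorithm}

We first restate SATR as an embedding problem with lists of allowed rotations, and record what we need to know about the lists. We then reduce the embedding problem to blocks and solve it on each block.

In a \emph{graph with lists}, each vertex $v$ is either \emph{free} or \emph{constrained}, and in the latter case it has a list $L(v)$ of rotations. An embedding is \emph{feasible} if each constrained vertex has a rotation from its list. The graph is \emph{feasible} if it has such an embedding.

Let $A=(G,\X)$ satisfy $\lambda(A)\le3$. We assume that no pair in $\X$ consists of adjacent edges, since otherwise there is no simple realization. Following~\cite{source}, we build an auxiliary graph $H$ from $G$. For each component $X$ of $\mathcal C(A)$ with two or three vertices, subdivide each edge of $G$ in $X$ once, and identify the subdivision vertices into a single vertex $v_X$. Every edge in $X$ now has two \emph{halves} at $v_X$. Let $L(v_X)$ consist of all rotations such that, for all distinct $e,f\in X$,
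\[
\text{the halves of $e$ alternate with the halves of $f$}\iff\{e,f\}\in\X .
\]
All other vertices of $H$ are free.

\begin{lemma}\label{lem:reduction}
The AT-graph $A$ has a simple realization if and only if $H$ is feasible. A feasible embedding of $H$ can be turned into a simple realization in linear time.
\end{lemma}

\begin{proof}
Take a realization as in Lemma~\ref{lem:untangle}. The edges of a component $X$ have one, two, or three crossings. Consider, respectively, the crossing point, the arc between the two crossings on the edge that contains both, or the triangle together with an empty side. Thin neighborhoods of these sets are pairwise disjoint discs. The disc of $X$ contains all crossings of $X$, and it meets the drawing in just one arc of each edge of $X$. Two such arcs cross at most once, so they cross if and only if their ends alternate on the boundary of the disc. Shrinking each disc to a point thus gives a feasible embedding of $H$.

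Conversely, draw $H$ with a feasible embedding. In a small round disc around each $v_X$, replace the two halves of each edge by a chord, perturbing the ends so that no three chords are concurrent. Two chords cross once if their ends alternate, and are disjoint otherwise. Hence exactly the pairs in $\X$ cross, once each, and these pairs are non-adjacent. Each $v_X$ takes constant time.
\end{proof}

Call the list of a vertex $v$ \emph{tame} if it satisfies the following two conditions.
\begin{description}
\item[(T1)] The degree of $v$ is at most six, and $L(v)$ is closed under reversal.
\item[(T2)] If $v$ has degree six, then for every partition of its edges into three pairs $E_1,E_2,E_3$, at most one rotation in $L(v)$ consists of the edges of $E_1$, followed by those of $E_2$, followed by those of $E_3$.
\end{description}

\begin{lemma}\label{lem:tame}
The lists of $H$ are tame.
\end{lemma}

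\begin{proof}
Condition (T1) is clear. For (T2), let $|X|=3$ and fix $E_1,E_2,E_3$. For a half $x$, write $\bar x$ for the other half of the same edge. Since $X$ is connected, one of its edges has to cross both others; let $p,\bar p$ be its halves. In every rotation of $L(v_X)$, each of the two intervals between $p$ and $\bar p$ contains exactly one half of each of the other two edges.

If $p$ and $\bar p$ are in the same pair, then no rotation qualifies. Otherwise, after shifting the indices cyclically and possibly exchanging the names $p$ and $\bar p$, we have $E_1=\{p,x\}$ and $E_2=\{y,\bar p\}$. Two halves lie between $p$ and $\bar p$, so the rotation starts with $p\,x\,y\,\bar p$. It ends with $\bar x\,\bar y$ if the edges of $x$ and $y$ have to cross, and with $\bar y\,\bar x$ if not.
\end{proof}

From now on we use nothing about the lists except that they are tame.

\begin{lemma}\label{lem:blocks}
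Given any graph $H$ with tame lists, one can in linear time equip its blocks with tame lists so that $H$ is feasible if and only if all blocks are. From feasible embeddings of the blocks, one of $H$ can be computed in linear time.
\end{lemma}

\begin{proof}
For each constrained vertex $v$, delete from $L(v)$ all rotations in which two blocks alternate. By Property~\ref{pr:blocks}, no embedding uses them. Choose a block $B(v)$ with the largest number of edges at $v$. In $B(v)$, the list of $v$ consists of the restrictions of the rotations in $L(v)$. In all other blocks, $v$ is free. The new lists satisfy (T1). They satisfy (T2) because a vertex $v$ of degree six in $B(v)$ lies in no other block, and so keeps its original list. A feasible embedding of $H$ clearly restricts to feasible embeddings of the blocks.

Conversely, take feasible embeddings of the blocks. For a constrained vertex $v$, pick $\rho_v\in L(v)$ that extends the rotation of $v$ in $B(v)$. For a free vertex $v$, let $\rho_v$ be a concatenation of its rotations in its blocks. Then, for every block $B$ at a vertex $v$,
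\begin{quote}
the restriction of $\rho_v$ to $B$ equals the rotation of $v$ in $B$, up to reversal.
\end{quote}
This holds by construction unless $v$ is constrained and $B\ne B(v)$. In that case $B$ has at most three edges at $v$, and these have only one cyclic order up to reversal.

Root each tree of the vertex-block forest and traverse it from the top. Whenever a node disagrees with its parent, reverse it: at a vertex $v$ reverse $\rho_v$, and at a block mirror its embedding. Afterwards the rotations $\rho_v$ restrict to an embedding of every block, and no two blocks alternate. By Property~\ref{pr:blocks} they form an embedding of $H$, which is feasible because the lists are closed under reversal. Lists have bounded size and each node is reversed at most once, so the time is linear.
\end{proof}

\paragraph{Solving the embedding problem on a block.}
We treat all nodes of the SPQR-tree by the same procedure.

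\begin{lemma}\label{lem:dp}
Given a block $B$ with tame lists, one can in linear time find a feasible embedding of $B$ or determine that there is none.
\end{lemma}

\begin{proof}
A single edge is trivial, and a non-planar block is rejected. Otherwise, subdivide every edge by two free vertices, which does not affect feasibility. Now $B$ is simple and biconnected, and it has an edge $e_0$ with two free ends. Root the SPQR-tree at $e_0$.

\smallskip\noindent\emph{States.}
An embedding of $B_\mu$ is \emph{good} if every constrained vertex other than the poles has a rotation from its list. Its \emph{state} consists of the words at the constrained poles; if both poles are free, this is the empty tuple. Let $S(\mu)$ be the set of states of good embeddings of $B_\mu$. A constrained pole has at most five edges in $B_\mu-r_\mu$, so there are at most $(5!)^2$ candidate states. The graph $B$ is feasible if and only if $S(\mu)\neq\emptyset$ at the root.

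We compute the sets $S(\mu)$ bottom-up, and reject as soon as one is empty. It suffices to try a bounded number of embeddings of $\sk(\mu)$. An S-node or R-node has at most two. A P-node with a constrained pole has at most six edges, and hence at most $5!$ embeddings. For a P-node with two free poles, any one embedding will do, since the choice affects only the rotations of the poles. So fix an embedding of $\sk(\mu)$ and a candidate state $\sigma$. We have to decide, in time linear in the size of $\sk(\mu)$, whether they arise from a good embedding of $B_\mu$.

\smallskip\noindent\emph{The problem at one node.}
Give each edge $e\ne r_\mu$ of $\sk(\mu)$ a variable $z_e$. If $e=r_\nu$ for a child $\nu$, then $z_e$ ranges over $S(\nu)$. If $e$ is an edge of $B$, then $z_e$ has a single value, with the one-letter word $e$ at each constrained end. By Property~\ref{pr:spqr}, we are looking for values that satisfy one condition for each constrained vertex $v$ of $\sk(\mu)$:
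\begin{quote}
substituting the chosen words into the rotation of $v$ in $\sk(\mu)$ gives a rotation in $L(v)$ if $v$ is not a pole, and gives the word prescribed by $\sigma$ if $v$ is a pole.
\end{quote}

Call an edge $e\neq r_\mu$ at $v$ \emph{thick at $v$} if its words at $v$ have at least two letters. If $e$ is not thick at $v$, then its word at $v$ is the same for all values of $z_e$. Hence the condition at $v$ involves only the variables of the edges that are thick at $v$. By (T1), there are at most three of them.

Suppose that there are three. Then they split the six edges of $v$ into three pairs, and $v$ is not a pole. The embedding of $\sk(\mu)$ fixes the cyclic order of the pairs, so by (T2) at most one rotation in $L(v)$ can result. If there is none, then there is no solution. If there is one, then it prescribes each of the three words, and we replace the condition at $v$ by three conditions on one variable each.

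\smallskip\noindent\emph{Paths and cycles.}
Now every condition involves at most two variables. Moreover, every variable $z_e$ occurs in at most two conditions, one for each end of $e$. Check the conditions without variables, and enforce those with one variable by deleting values. The remaining conditions are the edges of a multigraph of maximum degree two on the variables. Its components are paths and cycles, and they can be solved independently.

Let $z_1,\dots,z_k$ be the variables of a component, in order. For each value of $z_1$, compute successively for $i=2,\dots,k$ the values of $z_i$ that are compatible with some value retained for $z_{i-1}$. If the component is a cycle, also test the values retained for $z_k$ against the value of $z_1$. A solution exists if and only if some value of $z_k$ survives in one of these runs, and it is found by tracing back. Each variable has boundedly many values, so this takes $O(k)$ time.

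\smallskip\noindent\emph{The embedding.}
The skeletons have linear total size, so all sets $S(\mu)$ are computed in linear time. With each state in $S(\mu)$, store an embedding of $\sk(\mu)$ and states of the children that produce it. If the root has a state, following these records downwards selects an embedding of every skeleton. The substitutions of Property~\ref{pr:spqr} then give a feasible embedding of $B$. Each takes constant time when rotations are stored as linked lists. Finally, we suppress the subdivision vertices.
\end{proof}

\begin{theorem}[Da Lozzo et al.~\cite{source}]\label{th:main}
Given an $n$-vertex AT-graph $A=(G,\X)$ with $\lambda(A)\le3$, one can decide in $O(n)$ time whether $A$ has a simple realization, and construct one within the same time if it does.
\end{theorem}

\begin{proof}
The edges of $G$ can be split into three classes, each with at most one edge from every component of $\mathcal C(A)$. In a realization each class is drawn without crossings, so it has at most $3n$ edges. We therefore reject as soon as we see more than $9n$ edges. A graph on at most three vertices has no more edges than vertices, so $|\X|\le|E|$, and the input now has size $O(n)$.

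We also reject if $\X$ contains a pair of adjacent edges. Otherwise we build $H$ in $O(n)$ time. Its lists are tame by Lemma~\ref{lem:tame}. By Lemmas~\ref{lem:blocks} and~\ref{lem:dp}, in $O(n)$ time we find a feasible embedding of $H$ or determine that there is none. Lemma~\ref{lem:reduction} gives a simple realization of $A$ in the first case, and shows that none exists in the second.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

The tractability of SATR for $\lambda(A)\le3$ comes down to the bound of six on the degree of the vertices $v_X$, symmetry under reversal, and the uniqueness condition (T2). Since (T2) is vacuous below degree six, Lemmas~\ref{lem:blocks} and~\ref{lem:dp} also give a linear-time planarity test with arbitrary reversal-closed lists at vertices of degree at most five and with free vertices of any degree.

Our proof does not settle the cases $\lambda(A)\in\{4,5\}$ raised in~\cite{source}. Even if a component of four edges can be confined to a disc, two obstacles arise at the resulting vertex of degree eight. It may have four edges in each of two blocks, and then the rotation in neither block need be determined up to reversal. It may also have three thick edges whose words are not forced. For four pairwise crossing edges, both $(p\,q\,r\,s)(\bar p\,\bar q)(\bar r\,\bar s)$ and $(q\,p\,r\,s)(\bar q\,\bar p)(\bar r\,\bar s)$ are allowed. Can the conditions that such vertices impose on a skeleton still be solved in polynomial time?

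\end{document}
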